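\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\setlist{label=(\arabic*),itemsep=.2ex,topsep=.8ex}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DA}{\mathcal{D}_0}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Id}{Id}

\begin{document}
\begin{center}
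  \textbf{A SHORT PROOF OF THE MULTIVARIATE STRONG RENEWAL THEOREM}\\[1ex]
  Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
  Chi proved a Strong Renewal Theorem (SRT) for distributions on
  $\R^d$ attracted without centering to a stable law, under an
  integral condition and for any lattice-nonlattice composition.  A
  short proof of the full theorem is given here.  The walk is run in
  Poisson time, which removes periodicity and reduces the contribution
  of big times to dominated convergence.  Small times are controlled
  by an inequality for concentration functions, proved by a doubling
  recursion.  It replaces a unit ball by a ball as large as the
  norming constant, for which a union bound over the big jumps
  suffices.  All indices $\alpha\in(0,2]$ are treated at once.
\end{abstract}

\section{Introduction}

Let $F$ be a probability distribution on $\R^d$ with renewal measure
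$U=\sum_{n\ge1}F^{*n}$.  A Strong Renewal Theorem (SRT) asserts that,
for suitable bounded sets $E$ and functions $A$ and $g$,
\[
  \frac{|x|^d}{A(|x|)}\,U(x+E)-\vol(E)\,g(x/|x|)\to0,
  \qquad |x|\to\infty .
\]
Write $F\in\DA(\alpha)$ if there are $a_n>0$ such that
$F^{*n}(a_n\,\dd x)$ converges weakly to an $\alpha$-stable law that
is not carried by any affine hyperplane.  For such $F$, with
$A(a_n)\sim n$, the terms of $U(x+E)$ with $n\ge A(\delta|x|)$ are
governed by a Local Limit Theorem (LLT).  The remaining terms can
destroy the SRT, and an additional hypothesis is in general needed to
control them \cite{GL,Wil,Don}.

Chi \cite[Th.~2.3]{Chi} proved the SRT in $\R^d$, uniformly over all
directions, under an integral condition on $F$.  His treatment of big
$n$ combines Stone's LLT \cite{Sto} with the unique ergodicity of
torus rotations.  For small $n$, he derives a local bound for
truncated walks by exponential tilting, and then splits the paths
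into five classes according to the order statistics of their steps.
Later work has taken other directions.  Caravenna and Doney \cite{CD}
characterized the SRT for $d=1$ and $\alpha<1$.  Berger \cite{Ber}
treated walks on $\Z^d$ with a different scaling in each coordinate,
assuming pointwise bounds on $F$ where a local hypothesis is needed.
Melbourne and Terhesiu \cite{MT} gave a short Fourier proof of a local
large deviation bound of order $na_n^{-d}/A(|x|)$, which is too large
for the SRT when $\alpha<d/2$.  No other proof of Chi's theorem in its
full generality seems to be available.

This paper proves the theorem from textbook facts, without using any
result of \cite{Chi}.  There are two simplifications.  First, the
walk is run in Poisson time.  This changes $U$ only at the origin, and
one LLT with no periodic factor then covers every lattice-nonlattice
composition.  Second, and more importantly, the tilting and the
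classification of paths give way to Lemma~\ref{l:smooth}.  It says
that convolving an \emph{arbitrary} measure with the law of the walk
at time $t$ smooths it at the scale of the norming constant.  Its
proof needs only tightness and the uniform bound in the LLT.

Several ingredients are borrowed.  The split into big and small times
is that of \cite{GL,Wil,Chi}.  Poisson time is a version of the
classical passage to a strongly aperiodic walk \cite[P26.1]{Spi}.  The
LLT is of Stone's type, and its proof follows Breiman
\cite[\S10.4]{Bre}.  Lemma~\ref{l:tail} is a Fuk--Nagaev bound, proved
with the stopping time argument of Hoffmann-J{\o}rgensen \cite{HJ}.
Cutting the walk in half, so that one half travels far and the other
provides a local estimate, is how Caravenna and Doney \cite{CD}
localize such bounds.  A univariate relative of Lemma~\ref{l:smooth},
at scale $\sqrt n$, is due to G\"otze and Zaitsev \cite{GZ}.

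Section~\ref{s:main} states the theorem, and Section~\ref{s:outline}
reduces it to two propositions.  Section~\ref{s:bounds} contains the
estimates, from which the propositions are deduced in
Sections~\ref{s:big} and~\ref{s:small}.

Throughout, $X\sim F$, and $\varphi_Y$ is the characteristic function
of a random vector $Y$.  The closed Euclidean unit ball of $\R^d$ is
$B$, its boundary is $S^{d-1}$, and $I_m=[0,1)^m$.  Suprema over
$\omega$ are taken over $S^{d-1}$.  The notation $f\ll g$, or $g\gg f$,
means $|f|\le Cg$, and $f\asymp g$ means $f\ll g\ll f$.  The constant
$C$ may depend on the data of Theorem~\ref{t:SRT}; any other
dependence is indicated.

\section{Main results}\label{s:main}

\subsection{Lattice-nonlattice composition}

Let $M$ be a nonsingular $d\times d$ matrix and $0\le\nu\le d$ an
integer such that
\begin{equation}\label{e:M}
  \varphi_{MX}(2\pi u)=1\iff u\in\Z^\nu\times\{0\}.
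\end{equation}
Any set of the form $E=M^{-1}(I_\nu\times hI_{d-\nu})$, $h>0$, will be
called a \emph{cell}.  Cells exist for every $F\in\DA(\alpha)$.
Indeed, the closed subgroup generated by $\supp F$ spans $\R^d$, so a
linear bijection $M$ maps it onto some $\Z^\nu\times\R^{d-\nu}$
\cite[Ch.~VII, \S1]{Bou}, and this gives \eqref{e:M}.

In \cite{Chi} the theorem is phrased in terms of a given nonsingular
matrix $T$ and integers $0\le\nu\le\nu'\le d$ and $q\ge1$ that satisfy
the following.
\begin{enumerate}
\item $|\varphi_{TX}(2\pi u)|=1\iff u\in\Z^{\nu'}\times\{0\}$.
\item The vector of the first $\nu'$ coordinates of $TX$ lies a.s.\ in
  $\beta+\Z^{\nu'}$, where
  $\beta=(0,\dots,0,p/q,\beta_{\nu+1},\dots,\beta_{\nu'})$, the
  integers $p$ and $q$ are coprime, and no nontrivial integer
  combination of $\beta_{\nu+1},\dots,\beta_{\nu'}$ is an integer.
  (If $\nu=0$, the entry $p/q$ is absent and $q=1$.)
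\end{enumerate}
With the $\nu\times\nu$ matrix $D=\diag(1,\dots,1,q)$ and any
$\Upsilon\in\Z^{\nu\times\nu}$ with $|\det\Upsilon|=1$, put
\[
  \Delta_h=(D^{-1}\Upsilon I_\nu)\times(hI_{d-\nu}).
\]

\begin{lemma}\label{l:cell}
  The set $T^{-1}\Delta_h$ is a cell of volume
  $h^{d-\nu}/(q\,|\det T|)$.
\end{lemma}

\begin{proof}
  By (1) and (2), $\varphi_{TX}(2\pi u)=1$ if and only if $u=(m,0)$
  with $m\in\Z^{\nu'}$ and $\ip m\beta\in\Z$.  Multiplying the last
  relation by $q$ shows that $m_j=0$ for $j>\nu$, and the relation
  then reduces to $q\mid m_\nu$.  So these $u$ form the set
  $D\Z^\nu\times\{0\}$.  Since $(\Upsilon^{-1})^\top$ maps $\Z^\nu$
  onto itself, $M=\diag(\Upsilon^{-1}D,\Id_{d-\nu})\,T$ satisfies
  \eqref{e:M}.  Its cell is $T^{-1}\Delta_h$, and
  $|\det M|=q\,|\det T|$.
\end{proof}

\subsection{A sufficient condition for the SRT}

\begin{theorem}[SRT]\label{t:SRT}
  Let $F\in\DA(\alpha)$ be a distribution on $\R^d$, $d>\alpha$, with
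  norming constants $a_n$ and limiting density $\psi$.  Let $A$ be
  regularly varying at $\infty$ with $A(a_n)/n\to1$.  Define
  \begin{gather*}
    g_\delta(\omega)=\alpha\int_0^{1/\delta}
    \psi(u\omega)\,u^{d-\alpha-1}\,\dd u,
    \qquad \omega\in S^{d-1},\ \delta\ge0,\\
    K(y,a,\eta,h)=\int_{|z|<\eta|y|}F(y-z+hI_d)\,e^{-|z|/a}\,\dd z .
  \end{gather*}
  Suppose that for some $\theta,\eta,h_0>0$,
  \begin{equation}\label{e:hyp}
    \lim_{\delta\to0}\,\varlimsup_{s\to\infty}\,
    \frac{s^d}{A(s)}\sum_{n\le A(\delta s)}na_n^{-d}
    \sup_{|y|>\theta s}K(y,a_n,\eta,h_0)=0 .
  \end{equation}
  Then $g_0$ is bounded,
  \begin{equation}\label{e:g}
    \lim_{\delta\to0}\,\sup_\omega|g_0(\omega)-g_\delta(\omega)|=0,
  \end{equation}
  and for every cell $E$,
  \begin{equation}\label{e:SRT}
    \lim_{s\to\infty}\,\sup_\omega
    \left|\frac{s^d}{A(s)}\,U(s\omega+E)-\vol(E)\,g_0(\omega)\right|=0 .
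  \end{equation}
\end{theorem}

\begin{remark}
  Put $\varrho_\delta=g_\delta/q$ and $E=T^{-1}\Delta_h$.  By
  Lemma~\ref{l:cell}, the limit in \eqref{e:SRT} is
  $h^{d-\nu}\varrho_0(\omega)/|\det T|$, so \eqref{e:g} and
  \eqref{e:SRT} are exactly the two conclusions of
  \cite[Th.~2.3]{Chi}.  The further assumptions made there, namely
  $d\ge2$, $h_0=h$ and $\theta<1/\lfloor d/\alpha\rfloor$, will not be
  used.
\end{remark}

\section{Outline of proof}\label{s:outline}

\subsection{Preliminaries}

The following standard facts will be used.  The sequence $a_n$ is
regularly varying with index $1/\alpha$ \cite[\S8.3]{BGT}, so $A$ has
index $\alpha$.  The limit law has characteristic function
$e^{-\Psi}$, where $\Psi$ is continuous, $\Psi(0)=0$, and
$\re\Psi(u)\gg|u|^\alpha$ \cite[Prop.~24.20]{Sat}.  In particular,
$\psi$ is bounded and uniformly continuous.

Replacing $A$ by an asymptotically equivalent function does not change
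the theorem.  So let $A$ be continuous and strictly increasing on
$[1,\infty)$ with $A(1)=1$, and put
\[
  a(t)=A^{-1}(\max\{t,1\}),\qquad t>0 .
\]
Then $a$ is nondecreasing and regularly varying with index $1/\alpha$,
$a(t)=1$ for $t\le1$, and $a(2t)\asymp a(t)\asymp a_{\lceil t\rceil}$
for $t>0$.  Potter's bounds \cite[Th.~1.5.6]{BGT} give, for
$0<b<\alpha$ and $0<c<1/\alpha$,
\begin{equation}\label{e:potter}
  A(\lambda s)\gg_b\lambda^bA(s),\qquad
  a(\lambda s)\gg_c\lambda^c a(s),\qquad \lambda,s\ge1 .
\end{equation}

Put $\Lambda=1-\varphi_X$.  The convergence
$\varphi_X(u/a_n)^n\to e^{-\Psi(u)}$ is locally uniform.  Taking
continuous logarithms gives $n\Lambda(u/a_n)\to\Psi(u)$ locally
uniformly.  Since $a_n/s\to1$ for $n=\lceil A(s)\rceil$,
\begin{equation}\label{e:exponent}
  A(s)\,\Lambda(u/s)\to\Psi(u)
  \quad\text{locally uniformly in $u$, as }s\to\infty .
\end{equation}

Let $X_1,X_2,\dots$ be i.i.d.\ $\sim F$, and let $(N_t)$ be an
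independent Poisson process of rate $1$.  Put
\[
  Z_t=\sum_{i\le N_t}X_i,\qquad J_t=\max_{i\le N_t}|X_i|,
\]
with $J_t=0$ if $N_t=0$.  The law
$P_t=\sum_{n\ge0}e^{-t}t^nF^{*n}/n!$ of $Z_t$ has characteristic
function $e^{-t\Lambda}$, and
\begin{equation}\label{e:poisson}
  \int_0^\infty P_t\,\dd t=U\quad\text{on }\R^d\setminus\{0\}.
\end{equation}

\subsection{Components of proof}

Fix a cell $E$, and for $v>0$ put
\[
  f_s(v,\omega)=s^dP_{vA(s)}(s\omega+E),\qquad
  f(v,\omega)=\vol(E)\,v^{-d/\alpha}\psi(v^{-1/\alpha}\omega).
\]
By \eqref{e:poisson} and the substitutions $t=vA(s)$ and
$u=v^{-1/\alpha}$, for large $s$,
\begin{equation}\label{e:integrals}
  \frac{s^d}{A(s)}\,U(s\omega+E)=\int_0^\infty f_s(v,\omega)\,\dd v,
  \qquad
  \vol(E)\,g_\delta(\omega)=\int_{\delta^\alpha}^\infty f(v,\omega)\,\dd v .
\end{equation}

\begin{prop}[Big-$t$ contribution]\label{p:big}
  As $s\to\infty$, the function
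  $v\mapsto\sup_\omega|f_s(v,\omega)-f(v,\omega)|$ tends to $0$
  pointwise on $(0,\infty)$, and in $L^1(\eps,\infty)$ for every
  $\eps>0$.
\end{prop}

\begin{prop}[Small-$t$ contribution]\label{p:small}
  If \eqref{e:hyp} holds, then
  \[
    \gamma(\eps):=\varlimsup_{s\to\infty}\,\sup_\omega
    \int_0^\eps f_s(v,\omega)\,\dd v\to0\quad\text{as }\eps\to0 .
  \]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{t:SRT}]
  By Fatou's lemma, $\int_0^\eps f(v,\omega)\,\dd v\le\gamma(\eps)$
  for every $\omega$.  In view of \eqref{e:integrals}, this proves
  \eqref{e:g}.  It also shows that $g_0$ is bounded, because
  $g_\delta$ is bounded for $\delta>0$.  Splitting the integrals in
  \eqref{e:integrals} at $\eps$ shows that the upper limit of the
  supremum in \eqref{e:SRT} is at most $2\gamma(\eps)$.  Let
  $\eps\to0$.
\end{proof}

\section{Basic bounds}\label{s:bounds}

Condition \eqref{e:hyp} is not assumed in this section.

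\subsection{Local limit theorem}

\begin{lemma}\label{l:llt}
  For every cell $E$, as $t\to\infty$,
  \[
    \sup_{x\in\R^d}\bigl|a(t)^dP_t(x+E)-\vol(E)\,\psi(x/a(t))\bigr|\to0 .
  \]
\end{lemma}

\begin{proof}
  Replacing $X$ by $MX$, assume $M=\Id_d$.  Write
  $x=(x',x'')\in\R^\nu\times\R^{d-\nu}$.  By \eqref{e:M},
  $Z_t'\in\Z^\nu$ a.s.  Since $x'+I_\nu$ contains exactly one integer
  point and $\psi$ is uniformly continuous, it is enough to consider
  $x'\in\Z^\nu$.  Let $t=A(s)$, and define a measure on $\R^{d-\nu}$
  by
  \[
    m_{s,x}=s^d\,\PP\{Z_t'=x',\ Z_t''-x''\in\cdot\,\}.
  \]
  The claim is that $m_{s,x}(hI_{d-\nu})=h^{d-\nu}\psi(x/s)+o(1)$
  uniformly in $x$.

  Let $w(y)=\int e^{\ii\ip\xi y}\chi(\xi)\,\dd\xi$ be an integrable
  function on $\R^{d-\nu}$, with $\chi$ continuous and compactly
  supported.  Then $\int w=(2\pi)^{d-\nu}\chi(0)$.  With
  $\Gamma=[-\pi,\pi]^\nu\times\supp\chi$, Fourier inversion on
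  $\Z^\nu$ gives
  \[
    \int w\,\dd m_{s,x}=(2\pi)^{-\nu}\int_{s\Gamma}
    e^{-\ii\ip u{x/s}}\,\chi(u''/s)\,e^{-A(s)\Lambda(u/s)}\,\dd u .
  \]
  Choose $R\ge1$ with $\Gamma\subset RB$.  With constants depending on
  $\chi$,
  \[
    \re\Lambda(u)\gg1/A(R/|u|),\qquad u\in\Gamma\setminus\{0\}.
  \]
  Near $0$ this follows from \eqref{e:exponent} on the unit sphere.
  Elsewhere it follows from compactness, since $\re\Lambda(u)=0$ means
  $\varphi_X(u)=1$, which by \eqref{e:M} cannot occur on
  $\Gamma\setminus\{0\}$.  Hence, by \eqref{e:potter},
  $A(s)\re\Lambda(u/s)\gg|u|^{\alpha/2}$ for $u\in s\Gamma$ with
  $|u|\ge R$.  By \eqref{e:exponent} and dominated convergence,
  $\one_{s\Gamma}(u)\chi(u''/s)e^{-A(s)\Lambda(u/s)}$ tends to
  $\chi(0)e^{-\Psi(u)}$ in $L^1$.  Therefore
  \begin{equation}\label{e:test}
    \int w\,\dd m_{s,x}=\psi(x/s)\int w+o(1)
    \quad\text{uniformly in }x .
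  \end{equation}
  If $\nu=d$, this is the claim, with $w=\chi=1$ on the one-point
  space $\R^0$.

  If $\nu<d$, it suffices to prove the claim along sequences
  $(s_j,x_j)$ with $s_j\to\infty$ for which $\psi(x_j/s_j)$ has a
  limit $\ell$.  The Fej\'er kernel
  $w_0(y)=\prod_i[\sin(y_i/h)/(y_i/h)]^2$ is nonnegative, and is
  positive on $[0,h]^{d-\nu}$.  Equation \eqref{e:test} applies to
  $w(y)=e^{\ii\ip\xi y}w_0(y)$ for every $\xi$.  So by L\'evy's
  continuity theorem, the finite measures $w_0\,\dd m_{s_j,x_j}$
  converge weakly to $\ell w_0\,\dd y$.  Integrating the bounded,
  a.e.\ continuous function equal to $1/w_0$ on $hI_{d-\nu}$ and to
  $0$ elsewhere gives $m_{s_j,x_j}(hI_{d-\nu})\to\ell h^{d-\nu}$.
\end{proof}

\subsection{Tail bounds}

Put $k=\lfloor d/\alpha\rfloor+1$, so that $d/k<\alpha$.

\begin{lemma}\label{l:tail}
  There is a constant $C$ such that for $t>0$ and $r\ge1$,
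  \begin{gather}
    \PP\{|Z_t|>r\}\le C\,(a(t)/r)^{d/k},\label{e:tail}\\
    \PP\{|Z_t|>3kr,\ J_t\le r\}\le(2C)^k\,(a(t)/r)^d .\label{e:FN}
  \end{gather}
\end{lemma}

\begin{proof}
  For $|y|>r$, the average of $1-\cos\ip uy$ over $|u|\le1/r$ is at
  least a positive constant depending only on $d$.  Hence, by
  \eqref{e:exponent},
  \[
    \PP\{|Z_t|>r\}\ll\sup_{|u|\le1/r}|1-e^{-t\Lambda(u)}|
    \le t\sup_{|u|\le1/r}|\Lambda(u)|\ll\frac{A(a(t))}{A(r)} .
  \]
  For $a(t)\le r$, \eqref{e:tail} now follows from \eqref{e:potter},
  and for $a(t)>r$ it is trivial.

  Let $p$ be the right side of \eqref{e:tail}.  To prove \eqref{e:FN},
  assume $p\le1/2$, as otherwise it is trivial.  Let $\tau_0=0$, and
  let $\tau_j$ be the first time $v>\tau_{j-1}$ with
  $|Z_v-Z_{\tau_{j-1}}|>2r$.  Given $\tau_1\le t$, the strong Markov
  property and \eqref{e:tail} show that with probability at least
  $1/2$, $|Z_t-Z_{\tau_1}|\le r$ and so $|Z_t|>r$.  Thus
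  $\PP\{\tau_1\le t\}\le2p$.  If $J_t\le r$, then up to time $t$ the
  process moves a distance at most $3r$ in each interval
  $[\tau_{j-1},\tau_j]$, so $|Z_t|>3kr$ forces $\tau_k\le t$.  By the
  strong Markov property again,
  $\PP\{\tau_k\le t\}\le\PP\{\tau_1\le t\}^k\le(2p)^k$.
\end{proof}

\subsection{L\'evy concentration function}

For a finite measure $\mu$ on $\R^d$, put
$Q(\mu,r)=\sup_x\mu(x+rB)$.  For any finite measure $\mu'$ and
$\lambda\ge1$,
\begin{equation}\label{e:Q}
  Q(\mu*\mu',r)\le\mu'(\R^d)\,Q(\mu,r),\qquad
  Q(\mu,\lambda r)\ll\lambda^dQ(\mu,r).
\end{equation}
Finitely many translates of a cell cover $B$, so Lemma~\ref{l:llt}
gives
\begin{equation}\label{e:conc}
  Q(P_t,1)\ll a(t)^{-d},\qquad t>0,
\end{equation}
the bound being trivial for bounded $t$.  The next lemma is the key
step.  It shows that \eqref{e:conc} improves itself.

\begin{lemma}\label{l:smooth}
  Uniformly over $t>0$ and finite measures $\mu$,
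  \[
    Q(\mu*P_t,1)\ll a(t)^{-d}\,Q(\mu,a(t)).
  \]
\end{lemma}

\begin{proof}
  Let $c=\sup_t[a(2t)/a(t)]^d<\infty$.  By \eqref{e:tail}, there is
  $R\ge1$ with $\PP\{|Z_t|>Ra(t)\}\le1/(2c)$ for all $t$.  Write
  $P_t=G+H$, where $G$ is the restriction of $P_t$ to $Ra(t)B$.  Put
  $\mu_t=\mu*P_t$, so that $\mu_{2t}=\mu_t*G+\mu_t*H$.

  The mass $G(x-y+B)$ is at most $Q(P_t,1)$, and it vanishes unless
  $|x-y|\le(R+1)a(t)$.  Integrating against $\mu_t(\dd y)$ and using
  \eqref{e:Q} and \eqref{e:conc},
  \[
    Q(\mu_t*G,1)\le Q(P_t,1)\,Q(\mu_t,(R+1)a(t))
    \le C'a(t)^{-d}\,Q(\mu,a(t)),
  \]
  where $C'$ does not depend on $\mu$ or $t$.  Also
  $Q(\mu_t*H,1)\le Q(\mu_t,1)/(2c)$ by \eqref{e:Q}.  For $\mu\ne0$,
  the ratio $b(t)=a(t)^dQ(\mu_t,1)/Q(\mu,a(t))$ therefore satisfies
  \[
    b(2t)\le cC'+b(t)/2 .
  \]
  For $t\le1$, $a(t)=1$ and so $b(t)\le1$.  By induction over dyadic
  intervals, $b(t)\le\max\{1,2cC'\}$ for all $t>0$.
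\end{proof}

\subsection{Local large deviation}

Let $F_r$ be the restriction of $F$ to $\{y:|y|>r\}$.

\begin{prop}\label{p:lld}
  For $t>0$, $r\ge1$ and $|x|\ge8kr$,
  \[
    P_{2t}(x+B)\ll t\,a(t)^{-d}\,Q(F_r,a(t))+r^{-d}.
  \]
\end{prop}

\begin{proof}
  If $Z_{2t}\in x+B$, then one of the i.i.d.\ vectors $Z_t$ and
  $Z_{2t}-Z_t$ has norm greater than $3kr$.  Let $\mu$ be the
  restriction of $P_t$ to $\{y:|y|>3kr\}$.  By Lemma~\ref{l:smooth},
  \[
    P_{2t}(x+B)\le2(\mu*P_t)(x+B)\ll a(t)^{-d}\,Q(\mu,a(t)).
  \]
  For a ball $V$ of radius $a(t)$, a union bound over the jumps gives
  \[
    \PP\{Z_t\in V,\ J_t>r\}
    \le\sum_{n\ge1}\frac{e^{-t}t^n}{n!}\,n\,(F_r*F^{*(n-1)})(V)
    =t\,(F_r*P_t)(V)\le t\,Q(F_r,a(t)).
  \]
  Together with \eqref{e:FN}, this yields
  $Q(\mu,a(t))\ll t\,Q(F_r,a(t))+(a(t)/r)^d$.
\end{proof}

\section{Big-\texorpdfstring{$t$}{t} contribution}\label{s:big}

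\begin{proof}[Proof of Proposition~\ref{p:big}]
  Put $u_s(v)=s/a(vA(s))$.  For fixed $v>0$,
  $u_s(v)\to v^{-1/\alpha}$, and by Lemma~\ref{l:llt},
  \[
    f_s(v,\omega)=u_s(v)^d\,\bigl[\vol(E)\,\psi(u_s(v)\omega)+o(1)\bigr]
    \to f(v,\omega)
  \]
  uniformly in $\omega$.  Fix $c\in(1/d,1/\alpha)$.  By
  \eqref{e:conc} and \eqref{e:potter},
  $f_s(v,\omega)\ll u_s(v)^d\ll_\eps v^{-cd}$ for $v\ge\eps$ and large
  $s$, while $f(v,\omega)\ll v^{-d/\alpha}$.  Both bounds are
  integrable on $(\eps,\infty)$, so dominated convergence applies.
  (The supremum over $\omega$ is measurable, being a supremum of
  continuous functions of $v$.)
\end{proof}

\section{Small-\texorpdfstring{$t$}{t} contribution}\label{s:small}

\begin{proof}[Proof of Proposition~\ref{p:small}]
  No implied constant below depends on $\eps$ or $\delta$.  Put
  $r=s/(9k)$.  For large $s$, the set $s\omega+E$ is covered by a
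  bounded number of unit balls whose centers have norm at least
  $8kr$.  Integrating Proposition~\ref{p:lld} gives
  \begin{equation}\label{e:small}
    \sup_\omega\int_0^\eps f_s(v,\omega)\,\dd v
    \ll\eps+\frac{s^d}{A(s)}\int_0^{\eps A(s)}
    t\,a(t)^{-d}\,Q(F_r,a(t))\,\dd t .
  \end{equation}
  It remains to compare $Q(F_r,a(t))$ with $K$.

  Put $\sigma=r/\theta\asymp s$, and fix $0<\delta<\eta\theta/3$ and
  $0<\eps<[\delta/(9k\theta)]^\alpha$.  For large $s$, every
  $t\le\eps A(s)$ satisfies
  \[
    n:=\lceil t\rceil\le A(\delta\sigma),\qquad
    2a(t)+h_0\sqrt d\le2\delta\sigma+h_0\sqrt d<\eta r .
  \]
  A ball of radius $a(t)$ with positive $F_r$-mass lies in $y+2a(t)B$
  for some $|y|>r$.  If $x\in y+2a(t)B$, then every point $z$ of the
  cube $y-x+h_0I_d$ has $|z|\le2a(t)+h_0\sqrt d$, so that
  $|z|<\eta|y|$ and $|z|\ll a_n$.  By Fubini's theorem,
  \[
    K(y,a_n,\eta,h_0)
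    =\int F(\dd x)\int_{y-x+h_0I_d}\one\{|z|<\eta|y|\}\,
    e^{-|z|/a_n}\,\dd z\gg F(y+2a(t)B).
  \]
  Hence $Q(F_r,a(t))\ll\sup_{|y|>\theta\sigma}K(y,a_n,\eta,h_0)$.
  Since $t\,a(t)^{-d}\ll na_n^{-d}$, \eqref{e:small} gives
  \[
    \gamma(\eps)\ll\eps+\varlimsup_{\sigma\to\infty}\,
    \frac{\sigma^d}{A(\sigma)}\sum_{n\le A(\delta\sigma)}na_n^{-d}
    \sup_{|y|>\theta\sigma}K(y,a_n,\eta,h_0).
  \]
  Let $\eps\to0$ and then $\delta\to0$, and apply \eqref{e:hyp}.
\end{proof}

\end{document}
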